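\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\SH}{\mathcal{SH}^c_{G,(p)}}
\newcommand{\NN}{\overline{\mathbb N}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}

\begin{document}

\title[A short computation of the Balmer spectrum]{A short computation of the Balmer spectrum\\ for compact Lie groups}
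\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Barthel, Greenlees and Hausmann on the Balmer spectrum of finite $G$-spectra for a compact Lie group $G$, including the complete answer for abelian groups. The points, the topology and the thick tensor-ideals are obtained from the non-equivariant thick subcategory theorem by compactness of the space of subgroups. The finite complexes which separate primes in the abelian case are cofibres of explicit self-maps, given by a product of two antisymmetrizers. The finite abelian case is proved along the way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The thick tensor-ideals (tt-ideals) of a tensor triangulated category record which objects can be built from which others, and Balmer \cite{Bal05} showed how to organize them by a space of prime ideals. For finite spectra this space is described by the thick subcategory theorem of Hopkins--Smith \cite{HS98}. For finite $G$-spectra with $G$ a finite group, Balmer--Sanders \cite{BS17}, following Strickland, found its points and reduced its topology to the inclusions among them. Barthel--Hausmann--Naumann--Nikolaus--Noel--Stapleton \cite{BHN} computed these inclusions for finite abelian groups. Barthel--Greenlees--Hausmann \cite{BGH} then treated compact Lie groups, where the topology of the space of closed subgroups enters the answer.

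The purpose of this paper is to give a simpler proof of the four theorems stated in the introduction of \cite{BGH}. We assume no computation of an equivariant Balmer spectrum, not even for finite cyclic groups.

\subsection*{Statement of the results}
Fix a prime $p$ and a compact Lie group $G$. All spectra are $p$-local and all subgroups are closed. We write $\SH$ for the homotopy category of finite (that is, compact) genuine $G$-spectra. A proper tt-ideal is \emph{prime} if its complement is closed under smash products. The primes form the space $\Spc(\SH)$, with basic open sets $U(X)=\{\wp\mid X\in\wp\}$.

Let $\NN=\{0,1,\dots,\infty\}$. The \emph{type} of a finite spectrum $F$ is the least $n$ for which the Morava $K$-theory $K(n)_*F$ is non-zero, or $\infty$ if there is none. For a finite $G$-spectrum $X$, a tt-ideal $I$ and a subgroup $H$, we use the geometric fixed points $\Phi^H$ to define
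\begin{gather*}
\type_X(H)=\type(\Phi^HX),\qquad \type_I(H)=\min_{X\in I}\type_X(H),\\
P_G(H,n)=\{X\in\SH\mid \type_X(H)\ge n\}.
\end{gather*}
Thus $P_G(H,0)$ is the whole category, and $P_G(H,n)$ is prime for $n\in\NN_{>0}$. Let $\Sub(G)$ be the space of subgroups with the Hausdorff metric, and $\Sub(G)/G$ its quotient by conjugation.

\begin{theorem}[The points]\label{thm:points}
The map $\Sub(G)/G\times\NN_{>0}\to\Spc(\SH)$ sending $(H,n)$ to $P_G(H,n)$ is a bijection.
\end{theorem}

A function $f\colon\Sub(G)/G\to\NN$ is \emph{admissible} if $P_G(K,f(K))\not\subseteq P_G(H,f(H)+1)$ for all $K$ and $H$ with $f(H)<\infty$. It is \emph{upper semi-continuous} if $\{H\mid f(H)<n\}$ is open for each $n\in\NN$.

\begin{theorem}[The topology]\label{thm:topology}
A basis of open sets of $\Spc(\SH)$ consists of the sets $\{P_G(H,n)\mid n\le f(H)\}$ with $f$ admissible and locally constant.
\end{theorem}

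\begin{theorem}[The tt-ideals]\label{thm:ideals}
Under $I\mapsto\type_I$, the tt-ideals of $\SH$ correspond bijectively to the admissible upper semi-continuous functions. The finitely generated tt-ideals correspond to the admissible locally constant functions, and these are exactly the functions $\type_X$ with $X\in\SH$.
\end{theorem}

For abelian groups admissibility can be made explicit. We write $\rk_pB=\dim_{\F_p}(B\otimes\F_p)$ for a finite abelian group $B$.

\begin{theorem}[The abelian case]\label{thm:abelian}
Let $K,H$ be subgroups of an abelian compact Lie group $A$, and let $n,m\in\NN_{>0}$. Then $P_A(K,n)\subseteq P_A(H,m)$ if and only if
\[
K\subseteq H,\qquad \pi_0(H/K)\text{ is a $p$-group},\qquad n\ge m+\rk_p\pi_0(H/K).
\]
Consequently $f\colon\Sub(A)\to\NN$ is admissible if and only if
\begin{equation}\label{eq:star}
f(K)\le f(H)+\rk_p\pi_0(H/K)\quad\text{whenever $K\subseteq H$ and $\pi_0(H/K)$ is a $p$-group.}\tag{$\star$}
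\end{equation}
\end{theorem}

\subsection*{Relation to earlier proofs}
The shortest previous route to these theorems that we know combines \cite{BGH} with two later simplifications of \cite{BHN}: the proof of the inclusions for cyclic $p$-groups by Balderrama--Kuhn \cite{BK}, and the proof of their sharpness by Kuhn--Lloyd \cite{KL}. We shorten this route in three places.

First, we deduce the local constancy of $\type_X$ from the fact that types detect membership in a tt-ideal, with no use of unstable models for $X$. The classifications of primes and of tt-ideals then take one compactness argument each. The second of these is the covering argument of \cite[Sec.~5]{BGH}. There it is applied to complexes of exactly prescribed type at one subgroup, built by lifting $v_n$-self maps and inducing. We observe that an inequality suffices. This removes the periodicity theorem, the lifting and the analysis of induced spectra.

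Second, the hardest part of Theorem~\ref{thm:abelian} is to produce complexes whose types at $K$ and $H$ differ by the full rank. In \cite{BHN} they come from the complexes of Arone and Lesh. Kuhn and Lloyd start from lens spaces and split a summand off a smash power, using Jeff Smith's idempotents from the modular representation theory of symmetric groups \cite[App.~C]{Rav92}. We keep their lens spaces and the idea of using a smash power, but we need no idempotent. We take the cofibre of $1-\alpha\beta$, where $\alpha$ and $\beta$ antisymmetrize the rows and the columns of a staircase. The only algebra required is a pigeonhole argument and an integral identity $\alpha\beta\alpha u=\alpha u$, valid for all primes at once. This identity is the staircase case of a computation of James \cite[Lem.~10.4]{Jam78}, and we prove it directly.

Third, we build these complexes over $A$ itself, and exclude components of order prime to $p$ by a single map of representation spheres. Hence the change of groups results of \cite{BGH} and the spectrum of the Burnside ring are not needed.

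For the inclusions (Section~\ref{sec:inclusions}) we claim no new idea. We run the Euler class argument of \cite{HSa96,BHN,BK} so that it covers the circle at the same time.

\begin{remark}
For arbitrary finite groups the inclusions have recently been determined by Burklund--Hausmann--Levy--Meier \cite{BHLM} and in the preprint \cite{OAI}. Both use the abelian case as an input. We do not revisit these results, nor the supplementary results of \cite{BGH} on nilpotence and on inclusions for non-abelian groups.
\end{remark}

\section{Recollections}

We list the results that will be quoted.

\subsection{Non-equivariant spectra}
A finite spectrum $F$ has type $\infty$ only if it is zero, and $K(n)_*F\ne0$ for every finite $n\ge\type(F)$ \cite[Thm.~2.11]{Rav84}. For each $n\in\NN$ there is a finite spectrum $F(n)$ of type $n$ \cite{Mit85}. The thick subcategory theorem \cite[Thm.~7]{HS98} says that $F'$ lies in the thick subcategory generated by $F$ whenever $\type(F')\ge\type(F)$.

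Let $R$ be a complex oriented homotopy commutative ring spectrum, and put $I_m=(v_0,\dots,v_{m-1})$ with $v_0=p$. We say that $R$ is \emph{Landweber exact of height $m$} if $v_j$ acts injectively on $R_*/I_j$ for all $j<m$, and $R_*/I_m$ is a non-zero ring in which $v_m$ is a unit. Such an $R$ has the same acyclic spectra as $K(0)\vee\dots\vee K(m)$ \cite[Cor.~1.12]{Hov95}. So for finite $F$,
\begin{equation}\label{eq:landweber}
R\wedge F\simeq0\iff\type(F)>m.
\end{equation}

\subsection{Equivariant spectra}
Finite $G$-spectra are dualizable. The functors $\Phi^H$ are exact and symmetric monoidal, preserve finite objects, and satisfy $\Phi^H\Sigma^\infty Y\simeq\Sigma^\infty Y^H$. We regard an ordinary spectrum $E$ as a $G$-spectrum by inflation, so that $\Phi^HE\simeq E$. If $K$ is normal in $H$ and $X$ is finite, then $\Phi^KX$ underlies a finite $H/K$-spectrum with geometric $H/K$-fixed points $\Phi^HX$; see \cite[Sec.~II.9]{LMS}. A $G$-spectrum is zero if all its geometric fixed points are \cite[Prop.~3.3.10]{Sch18}.

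The K\"unneth theorem gives
\[
\type_{X\vee Y}=\min(\type_X,\type_Y),\qquad\type_{X\wedge Y}=\max(\type_X,\type_Y).
\]
The type function of the tt-ideal $\langle\mathcal S\rangle$ generated by a set $\mathcal S$ is the minimum of the type functions of its members. That of $F(n)$ is constant with value $n$. That of $G/H_+$ is $0$ on the set $D(H)$ of subgroups subconjugate to $H$, and $\infty$ elsewhere.

Finite localization \cite[Thm.~3.3.3]{HPS97}, \cite[Thm.~4.1]{BF11} provides, for each tt-ideal $I$, a $G$-spectrum $L_I$ such that for finite $X$,
\begin{equation}\label{eq:loc}
X\in I\iff L_I\wedge X\simeq0.
\end{equation}

\subsection{The space of subgroups}
The space $\Sub(G)$ is compact and $G$ acts continuously on it. By the Montgomery--Zippin theorem, every subgroup sufficiently close to $H$ is subconjugate to $H$; see \cite{MZ42} and \cite[Sec.~5.6]{tD79}. It follows that $D(H)$ is open. It is also closed, being the image of $G\times\Sub(H)$. Comparing dimensions and numbers of components shows that $H$ is never subconjugate to a proper subgroup of itself. We treat functions on $\Sub(G)/G$ as conjugation invariant functions on $\Sub(G)$, which does not affect local constancy or semi-continuity.

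\section{Type functions detect tt-ideals and are locally constant}

We begin with a variant of an argument of Hovey--Palmieri--Strickland \cite[Thm.~5.2.2]{HPS97}, whose method is also used in \cite{BGH}.

\begin{prop}\label{prop:detect}
A finite $G$-spectrum $X$ belongs to a tt-ideal $I$ if and only if $\type_X\ge\type_I$.
\end{prop}
\begin{proof}
Necessity is clear. Suppose that $\type_X\ge\type_I$. Given $H$, choose $Y\in I$ with $\type_Y(H)\le\type_X(H)$. By \eqref{eq:loc}, smashing with $\Phi^HL_I$ kills $\Phi^HY$. It therefore kills the thick subcategory generated by $\Phi^HY$, which contains $\Phi^HX$. Hence all geometric fixed points of $L_I\wedge X$ vanish, and $X\in I$ by \eqref{eq:loc}.
\end{proof}

\begin{prop}\label{prop:constant}
The function $\type_X$ is locally constant for each finite $G$-spectrum $X$.
\end{prop}
\begin{proof}
Fix $H$ and put $n=\type_X(H)$. Let $\mathcal S$ be the set of all $G/J_+$ with $J$ a proper subgroup of $H$. Then
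\[
X\wedge G/H_+\in\langle F(n),\mathcal S\rangle\qquad\text{and}\qquad F(n)\wedge G/H_+\in\langle X,\mathcal S\rangle
\]
by Proposition~\ref{prop:detect}. Indeed, outside $D(H)$ both objects have type $\infty$, at proper subgroups of $H$ both ideals have type $0$, and at $H$ all four have type $n$.

These two memberships involve only finitely many elements $G/J_{1+},\dots,G/J_{q+}$ of $\mathcal S$. The set $D(H)\setminus\bigcup_iD(J_i)$ is an open neighbourhood of $H$. For $K$ in this set, $G/H_+$ has type $0$ at $K$ and each $G/J_{i+}$ has type $\infty$. So the first membership gives $\type_X(K)\ge n$, and the second gives $n\ge\type_X(K)$.
\end{proof}

\section{Prime ideals, tt-ideals and the Balmer topology}

We now prove the three theorems that hold for every $G$. The two compactness arguments below are in the spirit of Priestley duality, whose relevance to these spectra is developed in \cite{BBG}.

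\begin{lemma}\label{lem:obvious}
If $n,m\in\NN_{>0}$ and $P_G(K,n)\subseteq P_G(H,m)$, then $n\ge m$ and $K\in D(H)$.
\end{lemma}
\begin{proof}
If $n<m$, then $F(n)$ lies in the first ideal and not in the second. If $K\notin D(H)$, the same holds for $G/H_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:points}]
Injectivity follows from Lemma~\ref{lem:obvious}. Let $\wp$ be a prime, and topologize $\NN_{>0}$ as the one-point compactification of the positive integers. For $X\in\wp$ and $Y\notin\wp$, put
\[
\Omega(X,Y)=\{(H,n)\in\Sub(G)\times\NN_{>0}\mid\type_Y(H)<n\le\type_X(H)\}.
\]
This set is closed by Proposition~\ref{prop:constant}. It is non-empty by Proposition~\ref{prop:detect}, as $Y\notin\langle X\rangle$. Moreover
\[
\Omega(X,Y)\cap\Omega(X',Y')=\Omega(X\vee X',Y\wedge Y'),
\]
where $X\vee X'\in\wp$ and $Y\wedge Y'\notin\wp$. By compactness, all these sets have a common point $(H,n)$. This says precisely that $\wp=P_G(H,n)$.
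\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideals}]
The map $I\mapsto\type_I$ is injective by Proposition~\ref{prop:detect}. The function $f=\type_I$ is upper semi-continuous, being a minimum of locally constant functions. If $f(H)<\infty$, an object $X\in I$ with $\type_X(H)=f(H)$ lies in every $P_G(K,f(K))$ but not in $P_G(H,f(H)+1)$. So $f$ is admissible.

Conversely, let $f$ be admissible and upper semi-continuous, and set $I=\{X\mid\type_X\ge f\}$. Then $\type_I\ge f$, and we must prove equality at each $H$ with $f(H)<\infty$. For every $K$, admissibility provides an $X_K$ with
\[
\type_{X_K}(K)\ge f(K),\qquad\type_{X_K}(H)\le f(H).
\]
Near $K$, the function $\type_{X_K}$ is constant and $f$ is at most $f(K)$. So $\type_{X_K}\ge f$ on a neighbourhood of $K$. Finitely many of these neighbourhoods cover $\Sub(G)$. The smash product $X$ of the corresponding $X_K$ satisfies $\type_X\ge f$ and $\type_X(H)\le f(H)$. Thus $X\in I$ and $\type_I(H)=f(H)$.

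A finitely generated ideal is generated by the wedge $X$ of its generators, so its type function is the locally constant function $\type_X$. Suppose conversely that $\type_I$ is locally constant. For each $H$ choose $X_H\in I$ whose type function agrees with $\type_I$ at $H$, and hence near $H$. By compactness a finite wedge $X$ of the $X_H$ has $\type_X=\type_I$, and then $I=\langle X\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:topology}]
By Theorem~\ref{thm:points} we have $U(X)=\{P_G(H,n)\mid n\le\type_X(H)\}$. Theorem~\ref{thm:ideals} identifies the functions $\type_X$.
\end{proof}

\section{Inclusions from the circle and from cyclic groups}\label{sec:inclusions}

The inclusions in Theorem~\ref{thm:abelian} all come from the next statement. It is due to \cite{BHN} for cyclic groups and to \cite{BGH} for the circle group $\T$. Our proof is modelled on that of \cite{BK}.

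\begin{prop}\label{prop:smith}
Let $Q=\T$ and $\epsilon=0$, or let $Q=C_{p^k}$ with $k\ge1$ and $\epsilon=1$. Then $\type_X(e)\le\type_X(Q)+\epsilon$ for every finite $Q$-spectrum $X$.
\end{prop}
\begin{proof}
We may assume that $m=\type_X(Q)$ is finite. Put $n=m+\epsilon$, and let $E$ be Lubin--Tate theory of height $n$, with $E_0=\Z_p[[u_1,\dots,u_{n-1}]]$. Set $u_0=p$ and $u_n=1$, so that $I_j=(u_0,\dots,u_{j-1})$ and
\[
[p](x)\equiv u_jx^{p^j}\pmod{I_j,\ x^{p^j+1}}.
\]
If $n=0$, we take $E$ to be $2$-periodic rational cohomology instead. Consider the homotopy commutative $E$-algebra $R=\Phi^QF(EQ_+,E)$. Since $X$ is dualizable,
\[
R\wedge\Phi^QX\simeq\Phi^QF(EQ_+,E\wedge X).
\]
We show below that $R$ is Landweber exact of height $m$. By \eqref{eq:landweber} the left side is then non-zero. Hence the underlying spectrum of $E\wedge X$ is non-zero, and $\type_X(e)\le n$ by \eqref{eq:landweber} applied to $E$.

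Geometric fixed points are computed by smashing with a union of representation spheres. So the Thom isomorphism identifies $R_*$ with a localization of $E^{-*}(BQ)$ at Euler classes \cite[Prop.~3.20]{GM95}. For $\T$ one inverts those of all non-trivial characters, and for $C_{p^k}$ that of a character of order $p$. Explicitly, $R$ is even periodic and
\[
R_0=\begin{cases}
E_0[[x]]\big[\,[j](x)^{-1}\mid j\ge1\,\big]&\text{if }Q=\T,\\[3pt]
\big(E_0[[x]]/[p](y)\big)[y^{-1}],\ \text{ where }y=[p^{k-1}](x),&\text{if }Q=C_{p^k}.
\end{cases}
\]
Both rings are flat over $E_0$: the first because $E_0$ is Noetherian, the second by Weierstrass preparation. It remains to see that $R_0/I_m$ is non-zero and that $u_m$ is a unit in it.

If $Q=\T$, then $m=n$. Here $E_0/I_m$ is a field in which $u_m$ is a unit and over which every $[j](x)$ is non-zero. So $R_0/I_m$ is a field of Laurent series.

If $Q=C_{p^k}$, then $m=n-1$. Modulo $I_n=(I_m,u_m)$, both $y$ and $[p](y)$ are unit multiples of positive powers of $x$. Thus $R_0/I_n=0$, so $u_m$ is a unit in $R_0/I_m$. The ring $O=E_0/I_m$ is a discrete valuation ring with uniformizer $u_m$. In the factorial ring $O[[x]]$ we have
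\[
[p](y)=y^{p^m}g,\qquad g\equiv u_m\pmod y.
\]
Let $\pi$ be a prime factor of the non-zero non-unit $g$. If $\pi$ divided $y$, it would divide the prime $u_m$, and so $u_m$ would divide $y$. We have just seen that it does not. Hence in the domain $O[[x]]/\pi$ we have $[p](y)=0$ and $y\ne0$. So $R_0/I_m$ maps to a field and is non-zero.
\end{proof}

\section{Separating primes by a self-map of a smash power}

In this section we construct the complexes which show that Proposition~\ref{prop:smith} accounts for all inclusions.

\subsection{Two antisymmetrizers}
Fix $s\ge1$ and consider the staircase
\[
\Delta=\{(i,j)\in\Z^2\mid i,j\ge1,\ i+j\le s+1\},
\]
whose box $(i,j)$ lies in row $i$ and column $j$. In the group ring $\Z[\Sigma_\Delta]$, let $\alpha$ be the sum of $\sgn(\sigma)\sigma$ over all permutations $\sigma$ preserving each row. Let $\beta$ be the corresponding sum for columns.

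A graded $K(h)_*$-module has \emph{rank $(a|b)$} if it has a basis of $a$ even and $b$ odd elements. Its tensor powers over $K(h)_*$ carry the permutation action with Koszul signs.

\begin{lemma}\label{lem:staircase}
Let $W$ be a graded $K(h)_*$-module of rank $(a|b)$, where $0\le h<\infty$.
\begin{enumerate}
\item If $a+(p-1)b<s$, and $b=0$ in case $h=0$, then $\alpha\beta$ acts as zero on $W^{\otimes\Delta}$.
\item If $a\ge s$, then $\alpha\beta$ fixes a non-zero element of $W^{\otimes\Delta}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A basic tensor is a way of placing a basis vector in each box.

(1) The first column has $s$ boxes, so it contains an even basis vector twice or an odd one $p$ times. The antisymmetrizer of these two or $p$ boxes is a right factor of $\beta$. It multiplies the tensor by $1-1=0$ in the first case. In the second case $h>0$, and it multiplies the tensor by $p!=0$.

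(2) Choose even basis vectors $w_1,\dots,w_s$. A \emph{filling} is a basic tensor in which $w_c$ occurs exactly $c$ times, for $1\le c\le s$. Call it \emph{column-regular} if no column has a repeated entry, and define \emph{row-regular} likewise. As in (1), $\beta$ kills the fillings that are not column-regular, and $\alpha$ kills those that are not row-regular.

In a column-regular filling, $w_s$ occurs in all $s$ columns, which fills column $s$. Then $w_{s-1}$ occurs in all of the other $s-1$ columns, which fills column $s-1$, and so on. So $w_c$ occurs once in each of the columns $1,\dots,c$, and the column-preserving permutations act simply transitively on the column-regular fillings. The same holds for rows.

The filling $u$ with $w_{i+j-1}$ in box $(i,j)$ is regular in both senses, and it is the only such filling. Indeed, in any such filling the average of $i+j$ over the boxes containing $w_c$ is $c+1$. By induction on $c$, the boxes with $i+j\le c$ are occupied by $w_1,\dots,w_{c-1}$. So the boxes containing $w_c$ all have $i+j=c+1$.

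Now $\beta u$ is a signed sum of the column-regular fillings, in which $u$ has coefficient $1$, and $\alpha$ kills every other term. Thus $\alpha\beta u=\alpha u$. By symmetry $\beta\alpha u=\beta u$. Therefore $\alpha\beta(\alpha u)=\alpha\beta u=\alpha u$, and $\alpha u\ne0$ because $u$ has coefficient $1$ in it.
\end{proof}

\begin{example}
For $s=2$, number the boxes so that $\alpha=1-(12)$ and $\beta=1-(13)$. Let $e_i$ be the filling with $w_1$ in box $i$. Then $u=e_1$, and $\alpha\beta$ fixes $e_1-e_2$.
\end{example}

\subsection{The cofibre}
For a finite based $G$-CW complex $Y$, define the finite $G$-spectrum
\[
C_s(Y)=\operatorname{cofibre}\big(1-\alpha\beta\colon\Sigma^\infty Y^{\wedge\Delta}\to\Sigma^\infty Y^{\wedge\Delta}\big).
\]
Since $\Phi^H$ is exact and commutes with $\Sigma^\infty$, we have $\Phi^HC_s(Y)\simeq C_s(Y^H)$. The type function of $C_s(Y)$ is therefore controlled by the following non-equivariant statement.

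\begin{prop}\label{prop:cofibre}
Let $Z$ be a finite based CW complex such that $\widetilde{K(h)}_*Z$ has rank $(a|b)$.
\begin{enumerate}
\item If $a+(p-1)b<s$, and $b=0$ in case $h=0$, then $C_s(Z)$ has type $>h$.
\item If $a\ge s$, then $C_s(Z)$ has type $\le h$.
\end{enumerate}
\end{prop}
\begin{proof}
For $p=2$ the K\"unneth isomorphism for $K(h)$ need not respect permutations, so we pass to the associated graded of the skeletal filtration. The product of $K(h)$ gives a pairing of reduced Atiyah--Hirzebruch spectral sequences \cite[Ch.~15]{Swi75}
\[
E^q(Z)^{\otimes\Delta}\longrightarrow E^q(Z^{\wedge\Delta}).
\]
For $q=2$ it is the K\"unneth map of ordinary homology with coefficients in the graded field $K(h)_*$, so it is a $\Sigma_\Delta$-equivariant isomorphism. The differentials are equivariant on both sides, and homology over a graded field commutes with tensor products. Hence the pairing is an equivariant isomorphism on every page.

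Thus $\widetilde{K(h)}_*(Z^{\wedge\Delta})$ has a finite $\Sigma_\Delta$-invariant filtration with associated graded $W^{\otimes\Delta}$, where $W=E^\infty(Z)$ has rank $(a|b)$. As the ranks are finite, $1-\alpha\beta$ is bijective on $\widetilde{K(h)}_*(Z^{\wedge\Delta})$ if and only if it is bijective on $W^{\otimes\Delta}$. By Lemma~\ref{lem:staircase}, it is the identity of $W^{\otimes\Delta}$ in case (1) and has a kernel in case (2).
\end{proof}

\subsection{Lens spaces}
We apply this to the spaces of \cite[Sec.~2.2]{KL}. Let $\mu_p\subset\C^\times$ be the group of $p$-th roots of unity. The lens space $S(\C^d)/\mu_p$ is a circle bundle over $\C P^{d-1}$ with Euler class $[p](x)$. In $K(h)$-theory this class is a unit times $x^{p^h}$, also for $h=0$. By the Gysin sequence, the even and odd cohomology are the cokernel and kernel of $x^{p^h}$ on $K(h)^*[x]/x^d$. Dualizing, we find that
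\begin{equation}\label{eq:lens}
K(h)_*\big(S(\C^d)/\mu_p\big)\text{ has rank }(p^h\,|\,p^h)\qquad\text{if }d\ge p^h.
\end{equation}

\begin{prop}\label{prop:witness}
Let $K\subseteq H$ be subgroups of an abelian compact Lie group $A$, and suppose that $r=\rk_p\pi_0(H/K)$ is positive. For every integer $t\ge0$ there is a finite $A$-spectrum $X$ with $\type_X(K)\ge t+r$ and $\type_X(H)\le t$.
\end{prop}
\begin{proof}
There are $p^r$ homomorphisms $H\to\mu_p$ that are trivial on $K$. Extend each of them to a character $\chi$ of $A$. Let $V_\chi$ be the sum of $p^t$ copies of $\chi$, and put $V=\bigoplus_\chi V_\chi$. The lens space $M=S(V)/\mu_p$ is a closed smooth $A$-manifold, hence a finite $A$-CW complex \cite{Ill83}. The group $K$ acts trivially on it. A point of $M$ is fixed by $H$ exactly when it is represented by an eigenvector of $H$. So
\[
M^K=S(\C^{p^{t+r}})/\mu_p,\qquad M^H=\coprod_\chi S(V_\chi)/\mu_p.
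\]

Put $h=t+r-1$ and $s=p^{h+1}$. By \eqref{eq:lens}, $K(h)_*M^K$ has rank $(p^h|p^h)$ and $K(t)_*M^H$ has rank $(s|s)$. Let $Y$ be the cofibre of $M_+\to S^0$. Passing from $M$ to $Y$ removes one even class and then exchanges the parities. Hence
\[
\widetilde{K(h)}_*Y^K\text{ has rank }(p^h\,|\,p^h-1),\qquad\widetilde{K(t)}_*Y^H\text{ has rank }(s\,|\,s-1).
\]
We have $p^h+(p-1)(p^h-1)=s-(p-1)<s$, and $p^h-1=0$ if $h=0$. By Proposition~\ref{prop:cofibre}, $X=C_s(Y)$ has type $>h$ at $K$ and type $\le t$ at $H$.
\end{proof}

\section{The spectrum of an abelian group}

It remains to assemble the last two sections.

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Suppose that $K\subseteq H$ and that $\pi_0(H/K)$ is a $p$-group of rank $r$. Then $H/K$ is a product of circles and of $r$ cyclic $p$-groups. So there is a chain $K=K_0\subset\dots\subset K_q=H$ with these groups as its successive quotients. Let $X$ be a finite $A$-spectrum. Applying Proposition~\ref{prop:smith} to each $K_i/K_{i-1}$-spectrum $\Phi^{K_{i-1}}X$ gives
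\[
\type_X(K)\le\type_X(H)+r.
\]
Hence $P_A(K,n)\subseteq P_A(H,m)$ whenever $n\ge m+r$.

Conversely, suppose that $P_A(K,n)\subseteq P_A(H,m)$. Lemma~\ref{lem:obvious} gives $K\subseteq H$ and $n\ge m$. If a prime $\ell\ne p$ divides the order of $\pi_0(H/K)$, choose a character $\chi$ of $A$ that is trivial on $K$ and has order $\ell$ on $H$. Consider the $A$-map
\[
S^\chi\longrightarrow S^{\chi^\ell},\qquad z\longmapsto z^\ell.
\]
On $K$-fixed points it is a self-map of $S^2$ of degree $\ell$, hence a $p$-local equivalence. On $H$-fixed points it is the null-homotopic map $S^0\to S^2$. Its cofibre has type $\infty$ at $K$ and type $0$ at $H$, contradicting the inclusion. So $\pi_0(H/K)$ is a $p$-group, of rank $r$ say.

If $n<m+r$, then $n\ge m$ forces $m<\infty$ and $r>0$. Proposition~\ref{prop:witness} with $t=m-1$ gives an $X$ with $\type_X(K)\ge m-1+r\ge n$ and $\type_X(H)<m$. This again contradicts the inclusion, so $n\ge m+r$.

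The criterion \eqref{eq:star} follows by taking $n=f(K)$ and $m=f(H)+1$. Pairs with $f(K)=0$ or $f(H)=\infty$ impose no condition on either side.
\end{proof}

As in \cite[Sec.~7]{BGH}, semi-continuity is automatic for abelian groups.

\begin{cor}
For an abelian compact Lie group $A$, the tt-ideals of finite $p$-local $A$-spectra correspond bijectively to the functions $f\colon\Sub(A)\to\NN$ satisfying \eqref{eq:star}. Such a function is the type function of a finite $A$-spectrum if and only if it is locally constant.
\end{cor}
\begin{proof}
A subgroup $K$ close enough to $H$ is contained in $H$, by the Montgomery--Zippin theorem, and meets every component of $H$. Then $H/K$ is connected, and \eqref{eq:star} gives $f(K)\le f(H)$. So $f$ is upper semi-continuous, and Theorems~\ref{thm:ideals} and~\ref{thm:abelian} apply.
\end{proof}

\end{document}
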